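\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Removing the Wess Zumino fields on the whole phase space:\\ a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how many Wess Zumino variables are needed to convert a second class system into a gauge theory that is defined on the entire phase space and has the original constraint surface as a gauge slice without Gribov copies. Assuming that the lowest order BFFT equation is solvable on the constraint surface, we prove that one canonical pair is always enough, for any number of constraints and any finite dimensional phase space. For polynomial constraints on $\R^{2N}$, this last pair can also be removed whenever there are more than $N$ constraints. The bound is optimal: for every positive even number of constraints not exceeding $N$, we give a polynomial system in which the last pair cannot be removed. For two constraints on $\R^4$ this can happen even with a connected constraint surface.
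\end{abstract}

\noindent PACS numbers: 11.10.Ef; 11.15.-q

\section{Introduction}

The BFFT formalism \cite{BFFT}, which develops an idea of Faddeev and Shatashvili \cite{FS}, turns $2n$ second class constraints into first class ones with the help of $n$ canonical pairs of Wess Zumino (WZ) variables. The gauge unfixing (GU) formalism \cite{GU,improved} stays in the original phase space and treats half of the constraints as gauge conditions. For two constraints, Vytheeswaran \cite{Vyt} compared the two methods order by order and concluded that the new variables are unnecessary. He pointed out that more constraints, and their global splitting, remained to be understood. Ananias Neto \cite{Neto} then gave a prescription, again for two constraints, that replaces the WZ variables by functions of the original ones.

Several more general constructions are known. Krivoruchenko, Faessler, Raduta and Fuchs \cite{KFRF} treat holonomic systems and, for general systems, split the constraints near each point of the constraint surface. Lyakhovich, Marnelius and Batalin \cite{LM} construct extended observables, and a gauge invariant action, from a projection onto that surface. Bojowald and Strobl \cite{BS} give a global geometric conversion in an extended space, and Batalin, Grigoriev and Lyakhovich \cite{BGL} convert non-scalar constraints by expanding in auxiliary variables. As far as we know, it has not been determined when a general second class system is a gauge fixed form of a first class system defined on \emph{all} of the original phase space. Far from the constraint surface, the usual series may diverge, and gauge orbits may miss the surface or meet it several times.

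The purpose of this paper is to study this global problem for an arbitrary number of constraints. We show that all but one of the $n$ WZ pairs can be removed whenever the BFFT iteration can be started. For polynomial constraints on $\R^{2N}$, we show that the last pair can always be removed if $2n>N$, and that it cannot always be removed if $2n\le N$. In particular, two constraints are not representative of the general case: the removal can fail for them, while it always succeeds when the constraints are numerous enough.

Some of our tools come from geometry. Sending a boundary to infinity by a canonical map is the idea behind symplectic excision \cite{exc}. The Lagrangian disc that serves as our gauge orbit is a standard one, of the kind whose slices are studied in \cite{ST}. The argument that puts the constraint surface in a hyperplane combines Whitney's generic projections with a canonical version of the shears used for affine varieties in \cite{KS}.

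In Section II we recall the BFFT equation and define a global conversion. In Section III we prove the two existence theorems. Section IV contains applications and the examples that prove optimality. Section V gives our conclusions.

\section{A brief review of the BFFT formalism}

Let $M$ be a symplectic manifold of dimension $2N$. Our conventions are $\{q,p\}=1$ and $\dot f=\{f,G\}$ for the flow of $G$. Let $T_\alpha$, $\alpha=1,\dots,2n$, be smooth constraints such that
\begin{equation}
\Delta_{\alpha\beta}=\{T_\alpha,T_\beta\}
\end{equation}
is invertible on $\Sigma=\{T=0\}$. Then $\Sigma$ is a symplectic submanifold of dimension $2m$, with $m=N-n$, and its Poisson bracket is the Dirac bracket. It is closed, which in this paper always means closed as a subset.

The BFFT method introduces variables $\Phi^\alpha$ with constant nondegenerate brackets $\omega^{\alpha\beta}$ and seeks commuting series $\tilde T_\alpha=T_\alpha+X_{\alpha\beta}\Phi^\beta+\cdots$. The lowest order equation is
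\begin{equation}\label{X}
\Delta+X\omega X^{T}=0 .
\end{equation}
We say that the \emph{BFFT condition} holds if (\ref{X}) has a smooth solution on $\Sigma$. For two constraints it always holds. In general, the Hamiltonian vector fields of the $T_\alpha$ form a frame of the symplectic normal bundle $\nu$ of $\Sigma$, and $X^{-1}$ changes this frame into one with constant symplectic products. Thus the BFFT condition says that $\nu$ is trivial as a symplectic vector bundle, or equivalently as a complex one.

We identify $\Sigma$ with $\Sigma\times\{0\}\subset M\times\R^{2k}$. A \emph{global conversion with $k$ WZ pairs} is a set of $n+k$ smooth functions $G_a$ on all of $M\times\R^{2k}$ with the following properties.
\begin{enumerate}
\item[(i)] $\{G_a,G_b\}=0$ everywhere, and the $dG_a$ are independent on $C=\{G=0\}$.
\item[(ii)] There is a diffeomorphism $\Sigma\times\R^{n+k}\to C$ that sends $(x,0)$ to $x$ and maps the sets $\{x\}\times\R^{n+k}$ onto the gauge orbits.
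\item[(iii)] Every smooth function $f$ on $\Sigma$ has a smooth extension $\tilde f$ to $M\times\R^{2k}$ with $\{\tilde f,G_a\}=0$ everywhere.
\end{enumerate}
The gauge orbits are the leaves in $C$ spanned by the Hamiltonian vector fields of the $G_a$. For $k=0$ we speak of a \emph{global removal} of the WZ variables.

By (ii), each orbit meets $\Sigma$ exactly once. The coordinates on $\R^{n+k}$ are gauge conditions whose Faddeev Popov determinant vanishes nowhere on $C$, and the reduced phase space is $\Sigma$ with its Dirac bracket. Applying (iii) to the Hamiltonian gives a gauge invariant $\tilde H$ that reproduces the original dynamics. We impose the boundary condition $\tilde H=H$ only on $\Sigma$, and we do not require the $G_a$ to be chosen among the $T_\alpha$.

The reduced Skyrme model of \cite{Neto}, with $T_1=|a|^2-1$ and $T_2=a\cdot\pi$, illustrates the definition. The choice $G=T_1$ is a global removal, with
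\[
\tilde f=\chi(T_1)\,f\big(a/|a|,\ \pi-(a\cdot\pi)a/|a|^2\big),
\]
where $\chi(0)=1$ and $\chi$ is supported in $(-\frac12,\frac12)$. The choice $G=T_2$ is not one, because its orbits with $a=0$ never meet $\Sigma$.

Besides elementary differential topology, we use two standard results.
\begin{enumerate}
\item[(N)] \emph{Symplectic neighborhood theorem} \cite{Wein}. Let $j:\Sigma\to M'$ be a symplectic immersion with trivial symplectic normal bundle of rank $2r$. Then $j$ extends to a symplectic immersion $J:U\to M'$ of a neighborhood $U$ of $\Sigma\times\{0\}$ in $\Sigma\times\R^{2r}$. If $j$ is an embedding, $J$ can be taken to be an embedding. (The immersed case follows by pulling the symplectic form back to the normal bundle.)
\item[(S)] \emph{Stability} \cite{Hus}. A stably trivial complex vector bundle of rank $r$ over a manifold of dimension at most $2r$ is trivial.
\end{enumerate}
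If $M$ may be replaced by a small neighborhood of $\Sigma$, then (N) already removes all WZ variables under the BFFT condition: one takes the $n$ momenta of $\R^{2n}$ as generators. The difficulty is that the resulting first class surface ends at the edge of the neighborhood, whereas the zero set of globally defined functions must be closed in $M$.

\section{Removing the Wess Zumino fields}

Our existence results are the following.

\begin{theorem}\label{one}
Every second class system that satisfies the BFFT condition has a global conversion with one WZ pair.
\end{theorem}

\begin{theorem}\label{zero}
Let $M=\R^{2N}$ with its standard bracket, let $2n>N$, and suppose that at least one constraint is a polynomial. Then a global removal exists if and only if the BFFT condition holds.
\end{theorem}

Both rest on an explicit model in which the gauge orbits are closed, although they are narrow in all directions but one.

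\subsection{The model}

Let $r\ge0$ and take canonical pairs $(q_i,p_i)$, $i=1,\dots,r$, and $(\theta,\pi)$ on $\R^{2r+2}$. Write $y=(q,p)$ and $w=(y,\theta,\pi)$, and let $E=w\cdot\partial/\partial w$. Define
\begin{equation}\label{QP}
Q^0=\theta e^{\pi},\qquad Q^i=q_i,\qquad
P_0=1-e^{-\pi}-|Q|^2,\qquad P_i=p_i-2Q^0Q^i .
\end{equation}
Indices $a,b$ run from $0$ to $r$, and $e_0=(1,0,\dots,0)$.

\begin{lemma}\label{model}
\begin{enumerate}
\item[(a)] $(Q,P)$ are canonical coordinates. They vanish at $w=0$ and map $\R^{2r+2}$ diffeomorphically onto $\{P_0+|Q|^2<1\}$.
\item[(b)] If $|P|\le2$, then $|y|<6$ and $|\theta|<6$.
\item[(c)] There is a smooth function $S$ on $\R^{2r+2}$ with $S(0)=0$ and $\{S,P_a\}=EP_a$.
\item[(d)] There are smooth functions $A_a$ of $P$ alone with $A=P$ for $|P|\le1$ and $A=-e_0$ for $|P|\ge2$, whose common zero set in $\R^{2r+2}$ is $\{P=0\}$.
\end{enumerate}
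\end{lemma}

\begin{proof}
(a) Put $s=1-e^{-\pi}$. Then $\{Q^0,s\}=1$, and $(Q^0,s)$ maps the $(\theta,\pi)$ plane diffeomorphically onto the half plane $s<1$. The $P_a$ are obtained from the momenta $(s,p)$ by subtracting the gradient of $Q^0|q|^2+(Q^0)^3/3$, which is a canonical transformation. Finally, $s=P_0+|Q|^2$.

(b) We have $|Q|^2=s-P_0<3$ and $s\ge-2$. Hence $|\theta|=|Q^0|(1-s)<3\sqrt3$ and $|p|\le2+|Q|^2<5$, so that $|y|^2<28$.

(c) For any $F,G$ one has $E\{F,G\}=\{EF,G\}+\{F,EG\}-2\{F,G\}$. Since the $P_a$ commute, $\partial(EP_a)/\partial Q^b=\{EP_a,P_b\}$ is symmetric in $a,b$. At fixed $P$, the variable $Q$ ranges over a ball centered at $0$. Therefore
\begin{equation}
S(Q,P)=\int_0^1 Q^a\,(EP_a)(tQ,P)\,dt
\end{equation}
satisfies $\{S,P_a\}=\partial S/\partial Q^a=EP_a$.

(d) Take a smooth $\kappa(P)\in[0,1]$ equal to $1$ for $|P|\le1$ and to $0$ for $|P|\ge2$, and set
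\begin{equation}
A=\kappa P-(1-\kappa)e_0 .
\end{equation}
If $A=0$, then $\kappa>0$ and $P=\lambda e_0$ with $\lambda=(1-\kappa)/\kappa\ge0$. By (a), $\lambda=P_0<1$. Hence $\kappa=1$ and $P=0$.
\end{proof}

The set $\{P=0\}$ is the open ball $|Q|<1$. It is nevertheless closed in $\R^{2r+2}$, since $\pi\to+\infty$ as $|Q|\to1$.

We now let the width of the model depend on the point of $\Sigma$. Let $g:\Sigma\to[0,\infty)$ be a smooth proper function and let $\delta=\varepsilon\circ g$, with $\varepsilon$ smooth and positive. By the choice of $\varepsilon$, we can make $\delta$ smaller than any given positive continuous function on $\Sigma$. The Hamiltonian flow $\phi^t$ of $\delta$ is complete, because it preserves the compact level sets of $g$.

For $(x,w)\in\Sigma\times\R^{2r+2}$ define
\begin{equation}\label{G}
\xi=\frac{w}{\delta(x)},\qquad
\rho=\phi^{\,\delta(x)S(\xi)}(x),\qquad
G_a=A_a(\xi),\qquad
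\tilde f=\chi\big(P(\xi)\big)\,f(\rho).
\end{equation}
Here $\chi$ is smooth, has compact support in $|P|<1$, and satisfies $\chi(0)=1$.

\begin{lemma}\label{family}
The functions (\ref{G}) satisfy (i)--(iii) on $\Sigma\times\R^{2r+2}$, with $r+1$ generators and with slice $\Sigma\times\{0\}$. Outside the closed set
\begin{equation}
K=\{\,|y|\le6\delta(x),\ |\theta|\le6\delta(x)\,\}
\end{equation}
one has $G=-e_0$ and $\tilde f=0$.
\end{lemma}

\begin{proof}
The $G_a$ depend on $x$ only through $\delta$, and $\{\delta,\delta\}=0$. Hence $\{\delta,G_a\}=0$ and $\{G_a,G_b\}=\delta^{-2}\{A_a,A_b\}(\xi)=0$.

On the open set $O=\{|P(\xi)|<1\}$ we have $G_a=P_a(\xi)$. Let $V_a=\{\,\cdot\,,G_a\}$, and let $X_\delta$ be the generator of $\phi^t$. On $O$, the $\Sigma$ component of $V_a$ is
\[
\frac{\partial G_a}{\partial\delta}\,X_\delta=-\delta^{-1}(EP_a)(\xi)\,X_\delta .
\]
For any function $F$ on $\R^{2r+2}$ we also have $V_a[F(\xi)]=\delta^{-2}\{F,P_a\}(\xi)$. By Lemma \ref{model}(c), it follows that $V_a[\delta S(\xi)]=\delta^{-1}(EP_a)(\xi)$. Thus the motion of $x$ along $X_\delta$ is cancelled by the change of the flow time in $\rho$, and $\rho$ is constant along $V_a$.

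The map $(x,w)\mapsto(\rho,\xi)$ is a diffeomorphism. Indeed $\delta(\rho)=\delta(x)$, so its inverse is $x=\phi^{-\delta(\rho)S(\xi)}(\rho)$, $w=\delta(\rho)\xi$. In the coordinates $(\rho,Q(\xi),P(\xi))$ we have, on $O$,
\begin{equation}
G_a=P_a,\qquad V_a=\delta^{-2}\,\partial/\partial Q^a .
\end{equation}
By Lemma \ref{model}(d), $C=\{P=0\}\cong\Sigma\times\{|Q|<1\}$. The gauge orbits are the balls $\rho=\text{const}$, and their centers form $\Sigma\times\{0\}$. This proves (i) and (ii).

The function $\tilde f=\chi(P)f(\rho)$ equals $f$ at $w=0$, is annihilated by the $V_a$ on $O$, and vanishes near every point outside $O$. This proves (iii). The last statement follows from Lemma \ref{model}(b).
\end{proof}

We will use the model in the following way. Suppose that $\Psi$ is a symplectic embedding of an open neighborhood of $K$ into a symplectic manifold $M'$ of the same dimension, and that $\Psi(K)$ is closed in $M'$. Transport $G$ and $\tilde f$ by $\Psi$, and set them equal to $-e_0$ and $0$ outside $\Psi(K)$. The resulting functions are smooth on all of $M'$ and satisfy (i)--(iii) for the slice $\Psi(\Sigma\times\{0\})$. So it only remains to construct $\Psi$.

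\subsection{Removing all pairs but one}

\begin{proof}[Proof of Theorem \ref{one}]
Take $r=n$, and let $J:U\to M$ be the embedding given by (N). Fix a Riemannian distance $d$ on $M$. Choose $\delta$ so small that $\{|y|<7\delta\}\subset U$ and
\[
d\big(J(x,y),x\big)\le\frac1{1+g(x)}\qquad\text{for } |y|\le6\delta(x).
\]
If a sequence $J(x_l,y_l)$ with $|y_l|\le6\delta(x_l)$ converges in $M$, then $g(x_l)$ is bounded. Otherwise a subsequence of $x_l$ would converge in $M$, hence in the closed set $\Sigma$, while $g(x_l)\to\infty$. So $(x_l,y_l)$ has a convergent subsequence, and $J(\{|y|\le6\delta\})$ is closed.

The map $\Psi(x,y,\theta,\pi)=(J(x,y),\theta,\pi)$ is therefore a symplectic embedding of $\{|y|<7\delta\}$ into $M\times\R^2$, with $\Psi(K)$ closed and $\Psi(x,0)=(x,0)$.
\end{proof}

Near $C$, and in the coordinates provided by $J$, the $n+1$ generators have the closed form
\begin{equation}
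G_0=1-e^{-\pi/\delta}-\frac{|q|^2+\theta^2e^{2\pi/\delta}}{\delta^2},\qquad
G_i=\frac{p_i}{\delta}-\frac{2\theta q_i\,e^{\pi/\delta}}{\delta^2}.
\end{equation}
The only role of the WZ pair is to give the orbits a direction in which to go to infinity. We next find such a direction inside the original phase space.

\subsection{Removing the last pair}

Let $(z,\theta,\pi)$ be canonical coordinates on $\R^{2N}$, with $z\in\R^{2N-2}$ and symplectic form $\Omega=\Omega'+d\theta\wedge d\pi$. Let $F(z,\theta)$ be smooth. Regard $\theta$ as a time, and suppose that the flow $\psi_\theta$ of the Hamiltonian $-F$ on $\R^{2N-2}$, with $\psi_0=\mathrm{id}$, exists for all $\theta$. Then
\begin{equation}\label{shear}
(z,\theta,\pi)\longmapsto\big(\psi_\theta^{-1}(z),\ \theta,\ \pi-F(z,\theta)\big)
\end{equation}
is a canonical diffeomorphism of $\R^{2N}$. To see this, put $F'(z,\theta)=F(\psi_\theta(z),\theta)$. The inverse map $(z,\theta,\pi)\mapsto(\psi_\theta(z),\theta,\pi+F')$ pulls $\Omega'$ back to $\Omega'-d\theta\wedge dF'$, and pulls $d\theta\wedge d\pi$ back to $d\theta\wedge d\pi+d\theta\wedge dF'$.

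\begin{lemma}\label{flat}
Let $\Sigma\subset\R^{2N}$ be a closed submanifold of dimension $2m<N$ on which some nonzero polynomial vanishes. Then there are global canonical coordinates $(z,\theta,\pi)$, ranging over $\R^{2N}$, such that $\pi=0$ on $\Sigma$ and $\theta|_\Sigma$ is nonnegative and proper.
\end{lemma}

\begin{proof}
\emph{Step 1: putting $\Sigma$ in a cone.} Choose a vector at which the top degree part of the polynomial is nonzero, and linear canonical coordinates in which this vector is $\partial/\partial\pi$. As a polynomial in $\pi$, it then has a nonzero constant leading coefficient. Hence $|\pi|$ is bounded on the part of $\Sigma$ lying over any bounded set of $(z,\theta)$. So there is a smooth function $h$ such that
\[
\pi+h(|z|^2+\theta^2)\ge(|z|^2+\theta^2)^{1/2}\qquad\text{on }\Sigma .
\]
Apply (\ref{shear}) with $F=-h(|z|^2+\theta^2)$. Its flow preserves $|z|$ and is therefore complete. In the new coordinates, $\Sigma$ lies in the cone $\pi\ge|(z,\theta)|$. Consequently every linear function $\ell$ sufficiently close to $\pi$ is nonnegative and proper on $\Sigma$.

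\emph{Step 2: a generic projection.} The directions of the chords and of the tangent lines of $\Sigma$ are parametrized by manifolds of dimensions $4m$ and $4m-1$. Since $4m<2N-1$, they form a set of measure zero in $S^{2N-1}$. We can thus choose $\ell$ as above so that its constant Hamiltonian vector field is parallel to no chord and no tangent line.

Take new linear canonical coordinates $(z,\theta,\pi)$ with $\theta=\ell$. This vector field is then $-\partial/\partial\pi$, so the projection to $(z,\theta)$ is an injective immersion of $\Sigma$. It is proper because $\theta$ is. Hence it embeds $\Sigma$ as a closed submanifold $\bar\Sigma\subset\R^{2N-1}$.

\emph{Step 3: straightening.} Extend $\pi|_\Sigma$, viewed as a function on $\bar\Sigma$, to a smooth function $F(z,\theta)$ supported within distance $1$ of $\bar\Sigma$. Since $\theta$ is proper on $\bar\Sigma$, the support of $F$ meets every slab $|\theta|\le c$ in a compact set. The flow $\psi_\theta$ therefore exists for all $\theta$. The map (\ref{shear}) preserves $\theta$ and sends $\Sigma$ into $\{\pi=0\}$.
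\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
Suppose that a global removal exists. The $G_a$ vanish on $\Sigma$, so their Hamiltonian vector fields along $\Sigma$ lie in $\nu$. They form a frame of a Lagrangian subbundle, and hence $\nu$ is trivial.

Conversely, suppose that $\nu$ is trivial. The hypothesis $2n>N$ is equivalent to $2m<N$, and also to $n-1\ge m$. In the coordinates of Lemma \ref{flat}, write
\[
\Sigma=\{(j(x),g(x),0)\},
\]
where $g=\theta|_\Sigma$ is nonnegative and proper. Since $\pi=0$ on $\Sigma$, we have $j^*\Omega'=\Omega|_\Sigma$. Thus $j:\Sigma\to\R^{2N-2}$ is a symplectic immersion. It need not be injective.

The symplectic normal bundle $\nu'$ of $j$ has complex rank $r=n-1$. The bundles $T\Sigma\oplus\nu'$, $T\Sigma\oplus\nu$ and $\nu$ are trivial, so $\nu'$ is stably trivial. Since $r\ge m$, it is trivial by (S). By (N), $j$ extends to a symplectic immersion $J:U\to\R^{2N-2}$. The map
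\[
\Gamma(x,y,\theta,\pi)=(J(x,y),\theta,\pi)
\]
is then a local symplectic diffeomorphism from $U\times\R^2$ to $\R^{2N}$.

We claim that $\delta=\varepsilon\circ g$ can be chosen so that $\Gamma$ is defined and injective on
\[
Z=\{\,|y|<7\delta(x),\ |\theta-g(x)|<7\delta(x)\,\}.
\]
The map $(x,y,\theta)\mapsto(J(x,y),\theta)$ is a local diffeomorphism and is injective on the set $\{(x,0,g(x))\}$. By compactness, for each integer $l\ge0$ it is therefore defined and injective on
\[
\{\,g\le l+3,\ |y|<\eta_l,\ |\theta-g|<\eta_l\,\}
\]
for some $\eta_l\in(0,1]$. We may take the $\eta_l$ decreasing. Choose $\varepsilon$ with $7\varepsilon\le\eta_l$ on $[l,l+1]$.

Two points of $Z$ with the same image have the same $\theta$ and $\pi$, so their values of $g$ differ by less than $2$. If the smaller value lies in $[l,l+1]$, both points lie over the set just displayed, and hence coincide. This proves the claim.

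On the set $K_g=\{|y|\le6\delta,\ |\theta-g|\le6\delta\}$ the map $\Gamma$ is proper. Indeed, a bound on $\theta$ bounds $g$, which confines $(x,y)$ to a compact subset of $U$. Hence $\Gamma(K_g)$ is closed.

Finally, let $\Lambda$ be the time one flow of the Hamiltonian $\pi g(x)$ on $\Sigma\times\R^{2r+2}$. It exists because $g$ is proper. It preserves $g$, $\delta$, $y$ and $\pi$, shifts $\theta$ by $g$, and fixes $x$ when $\pi=0$. It therefore maps $K$ onto $K_g$ and $\{|y|<7\delta,\ |\theta|<7\delta\}$ onto $Z$. So $\Psi=\Gamma\circ\Lambda$ is a symplectic embedding of a neighborhood of $K$ into $\R^{2N}$, with $\Psi(K)$ closed and $\Psi(x,0)=(j(x),g(x),0)$. It yields $r+1=n$ generators on $\R^{2N}$.
\end{proof}

The polynomial was used only in Step 1 of Lemma \ref{flat}. The theorem therefore holds for all smooth constraints such that the projection of $\Sigma$ along some fixed direction is proper.

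\section{Applications of the formalism}

\subsection{Systems with a Lagrange multiplier}

The Dirac algorithm often produces a pair $(\lambda,\pi_\lambda)$ subject to constraints $\pi_\lambda=0$ and $\lambda=L(z)$. Suppose that $M=M_0\times\R^2$ and
\[
\Sigma=\{(z,L(z),0):\ z\in\Sigma_0\},
\]
where $L$ is smooth on $M_0$ and $\Sigma_0\subset M_0$ is a second class surface satisfying the BFFT condition. Then a global removal exists, with no restriction on $N$ or $n$.

To prove this, take a smooth proper function $g_0\ge0$ on $M_0$, and put $h_2=1+L^2+g_0$ and $h_1=h_2+L$. Both are proper, so the flows of $-\pi_\lambda h_1$ and $\pi_\lambda h_2$ are complete. On $\pi_\lambda=0$, the composition of their time one maps fixes $z$ and shifts $\lambda$ by $-L$. It thus maps $\Sigma$ onto $\Sigma_0\times\{0\}$. Theorem \ref{one} for $\Sigma_0$ now applies, with $(\lambda,\pi_\lambda)$ in place of the WZ pair.

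\subsection{Systems with one physical degree of freedom}

Let $M=\R^{2N}$ and $m=1$. The area form of $\Sigma$ is exact, so $\Sigma$ has no compact component and has the homotopy type of a graph. Every complex bundle over it is trivial, and the BFFT condition is automatic. By Theorem \ref{zero}, every polynomial second class system with one physical degree of freedom has a global removal if $N\ge3$. The next two examples show that this fails for $N=2$.

\subsection{Linked constraint surfaces}

\begin{theorem}\label{sharp}
For all $n\ge1$ and $N\ge2n$, there are $2n$ polynomial second class constraints on $\R^{2N}$ that satisfy the BFFT condition and have no global removal. Their global conversion needs exactly one WZ pair.
\end{theorem}

The example is modeled on the two linked components of Broughton's curve $x(xy-1)=0$ in $\C^2$ \cite{Br}.

\begin{proof}
Write $\R^{2N}=\R^{2n}\times\R^{2n}\times\R^{2N-4n}$ as a symplectic product, with coordinates $(u,v,z)$. Put $\mu=|u|^2-1$ and $\sigma=\mu v_1-1$, and take
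\begin{equation}\label{link}
T_1=\mu\sigma,\qquad T_i=\sigma u_i+\mu v_i\quad(i=2,\dots,2n).
\end{equation}
The functions $\mu$ and $\sigma$ have no common zero. Hence $\Sigma$ is the disjoint union of the closed sets
\[
\Pi_\pm=\{u=\pm e_1\},\qquad \Sigma'=\{\mu\ne0,\ v=e_1/\mu\},
\]
where $e_1$ is the first unit vector of $\R^{2n}$.

On $\Pi_\pm$ we have $dT_1=\mp2\,du_1$ and $dT_i=-du_i\pm2v_i\,du_1$. On $\Sigma'$ we have $dT_1=\mu\,d\sigma$ and $dT_i=\mu\,dv_i+u_i\,d\sigma$, with $d\sigma=\mu\,d(v_1-1/\mu)$. So the $dT_\alpha$ are invertible linear combinations of the differentials of the components of $u$ in the first case, and of $v-e_1/\mu$ in the second. Each of these two sets of functions has constant canonical brackets. The constraints are therefore second class, and $\nu$ is trivial.

Suppose that a global removal exists. Let $W$ be the image under (ii) of $\Pi_+\times R$, where $R\subset\R^n$ is a closed ray starting at $0$. Since $C$ is closed, $W$ is a closed submanifold of $\R^{2N}$ of dimension $2m+1$, with boundary $\Pi_+$. Moreover $W\cap\Sigma=\Pi_+$.

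Consider the $2n$ dimensional ball
\[
D=\{\,|u|\le2,\ v=e_1/3,\ z=0\,\}.
\]
Its boundary lies in $\Sigma'$ and hence misses $W$. The ball meets $\Pi_+$ transversally in exactly one point. After a small perturbation that keeps these properties, it is also transverse to $W$. Then $D\cap W$ is a compact one dimensional manifold with exactly one boundary point, which is impossible.

One WZ pair suffices by Theorem \ref{one}.
\end{proof}

\subsection{A knotted constraint surface}

The surface (\ref{link}) is disconnected, but this is not essential when there are two constraints. On $\R^4=\C^2$, with $z_k=q_k+ip_k$, let
\begin{equation}\label{knot}
T_1+iT_2=f(z_1,z_2)=z_1^2+(1+z_1z_2)^3 .
\end{equation}
This is the pullback of the cuspidal cubic, a classical source of curves with non-Abelian complement group \cite{Oka}.

\begin{theorem}\label{connected}
The constraints (\ref{knot}) are second class, their surface $\Sigma$ is a cylinder, and they have no global removal.
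\end{theorem}

\begin{proof}
We have $\{T_1,T_2\}=|\partial_1f|^2+|\partial_2f|^2$. On $\Sigma$ both $z_1$ and $1+z_1z_2$ are nonzero, so $\partial_2f=3z_1(1+z_1z_2)^2\neq0$. The equations $z_1=t^3$ and $1+z_1z_2=-t^2$ identify $\Sigma$ with $\C\setminus\{0\}$.

Let $Y=\{(a,b)\in\C^2:\ a^2+b^3\ne0\}$. Its fundamental group is the trefoil group, which is not Abelian \cite{Mil}. The map $(z_1,z_2)\mapsto(z_1,1+z_1z_2)$ sends $\C^2\setminus\Sigma$ to $Y$, and is a homeomorphism over $Y\setminus\{a=0\}$. Every loop in $Y$ can be pushed off $\{a=0\}$, which has real codimension two. Hence $\pi_1(\R^4\setminus\Sigma)$ surjects onto $\pi_1(Y)$ and is not Abelian.

Suppose that a global removal exists. The regular level set $C\cong\Sigma\times\R$ has a tubular neighborhood $U\cong\Sigma\times\R^2$, in which $\Sigma$ is $\Sigma\times\{0\}$. Let $W\subset C$ be the image of $\Sigma\times[0,\infty)$. It is closed, so $Y_1=\R^4\setminus W$ is open.

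The set $Y_1\cap U$ is the product of $\Sigma$ with a slit plane. It is connected, and its inclusion in $U$ is a homotopy equivalence. Since $\R^4=Y_1\cup U$, the set $Y_1$ is connected, and van Kampen's theorem gives $\pi_1(Y_1)\cong\pi_1(\R^4)=1$.

Now apply van Kampen's theorem to $\R^4\setminus\Sigma=Y_1\cup(U\setminus\Sigma)$. Here $U\setminus\Sigma\simeq\Sigma\times S^1$, and the intersection is again $Y_1\cap U\simeq\Sigma$. We obtain
\[
\pi_1(\R^4\setminus\Sigma)\cong\big(\pi_1(\Sigma)\times\mathbb Z\big)/\pi_1(\Sigma)\cong\mathbb Z ,
\]
a contradiction.
\end{proof}

The proofs of Theorems \ref{sharp} and \ref{connected} use only that $C$ is a closed submanifold of the form $\Sigma\times\R^n$. Allowing a non-Abelian constraint algebra, or a Hamiltonian that is only weakly invariant, does not avoid these obstructions.

\section{Conclusions}

Under the BFFT condition, the least number of WZ pairs in a global conversion is either zero or one, whatever the number of constraints. For polynomial systems on $\R^{2N}$, it is always zero when there are more than $N$ constraints. For every positive even number of constraints up to $N$, both values occur: zero for linear constraints, and one for the system (\ref{link}). Thus the question whether new variables are necessary \cite{Vyt} has a different answer on the whole phase space than near the constraint surface, and $2n>N$ is the exact range in which they are never needed.

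These results concern classical bosonic systems with finitely many degrees of freedom. The generators and the Hamiltonian that we construct are smooth, but not polynomial or analytic. The obstructions apply to gauge orbits diffeomorphic to $\R^n$, and we have not considered compact orbits. It remains open to characterize the individual systems with $2n\le N$ that have a global removal, and to decide whether Theorem \ref{zero} holds for smooth constraints with arbitrary behavior at infinity.

\end{document}
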